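\documentclass[aps,nofootinbib,prd]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Exact Rate of Instability in Anisotropic Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the solutions of the Hamiltonian constraint of the diagonal Bianchi~I model in Loop Quantum Cosmology grow with the volume. Outside a set of zero density, a mode with anisotropy wave vector $k$ is amplified by $\exp[\Gamma(k)+o(|k|)]$. Here $\Gamma$ is an explicit integral, homogeneous of degree one, which vanishes only for axisymmetric modes. The result holds for the exact difference equation, and hence for explicit and implicit implementations alike. With a massless scalar field and the Lebesgue measure on the anisotropies, the physical inner product does not remove the growing solutions. The longest time that a physical state of small scalar momentum can spend in the Planck regime is exponentially large, with exponent $2\Gamma(k)$.
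\end{abstract}

\maketitle

\section{Introduction}
Loop Quantum Cosmology (LQC) quantises homogeneous space-times with the methods of Loop Quantum Gravity~\cite{AS}. Its Hamiltonian constraint is a difference equation, and in the flat isotropic model this discreteness turns the big bang into a bounce~\cite{APS}.

A difference equation can have rapidly growing solutions with no counterpart in the Wheeler-DeWitt theory. Stability has therefore been used to test quantisations~\cite{BD,RJK,BCK}, including more recently those of the Schwarzschild interior~\cite{YKS} and of modified isotropic models~\cite{SS}; see Ref.~\cite{Singh} for a review. The standard test, von Neumann analysis, freezes the coefficients and looks for local growth. It does not tell us how much a solution of the true equation grows.

The improved dynamics of the Bianchi~I model is due to Ashtekar and Wilson-Ewing~\cite{AWE}. Nelson and Sakellariadou~\cite{NS} found that their equation is locally unstable when it is solved explicitly, point by point, within a slice of constant volume. They left open whether an implicit scheme could be stable, and whether the physical inner product removes the growing solutions. Mart\'in-Benito, Mena Marug\'an and Wilson-Ewing~\cite{MMW} then argued that the operator to be inverted on each slice is injective, so that initial data determine the solution, but gave no bound on that solution. In the effective theory, Linsefors and Barrau~\cite{LB} found that the classically allowed configurations split into infinitely many regions. All but one of these contain only solutions that never become classical.

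The aim of this paper is to compute the growth of the exact equation, with matching upper and lower bounds, and to use it to address both questions of Ref.~\cite{NS}. The exponent is the total tunnelling action between the regions of Ref.~\cite{LB}. To our knowledge, neither this growth law nor the resulting lifetime has been obtained before. In Section~II we reduce the constraint to a three-term recurrence. In Section~III we state and prove the two results. We discuss their consequences and limits in Section~IV.

\section{Basics of the Bianchi~I model in LQC}
The wave-function depends on a massless scalar field $T$, on two variables $\lambda_1,\lambda_2>0$ proportional to square roots of triad components, and on a variable $\nu>0$ proportional to the volume. The constraint is~\cite{AWE,NS}
\begin{equation}\label{constraint}
\partial_T^2\Psi=\frac{\pi G}{2}\sqrt\nu\Big[(\nu+2)\sqrt{\nu+4}\,\Psi_4^+-(\nu+2)\sqrt\nu\,\Psi_0^+-(\nu-2)\sqrt\nu\,\Psi_0^-+(\nu-2)\sqrt{\nu-4}\,\Psi_4^-\Big].
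\end{equation}
For $m=0,4$, the term $\Psi_m^\pm$ is the sum of $\Psi(\xi\lambda_1,\xi'\lambda_2,\nu\pm m;T)$ over the six ways of taking $\xi,\xi'$ from different positions of the list\footnote{This is Eq.~(2.10) of Ref.~\cite{MMW}. In Ref.~\cite{NS} the list for $\Psi_0^+$ is printed with $(\nu+4)/(\nu+2)$ in place of $(\nu+2)/\nu$. We use the form that makes the operator symmetric.}
\[
\Big(1,\ \frac{\nu\pm2}{\nu},\ \frac{\nu\pm m}{\nu\pm2}\Big).
\]
The volume is superselected to $\nu_n=\epsilon+4n$, with $n\ge0$ and $0<\epsilon\le4$. We adopt the factor ordering of Ref.~\cite{MMW}, in which $\Psi_4^-$ is absent for $\nu\le4$ and $\Psi_0^-$ is absent for $\nu\le2$. The prefactor only fixes the unit of $T$, and we set $G=1$.

Since the $\lambda_i$ are rescaled, powers of them are exact eigenfunctions of the six-term sums~\cite{MMW}. We therefore consider the modes
\begin{equation}
\Psi=e^{i\omega T}\lambda_1^{ik_1}\lambda_2^{ik_2}\,\psi(\nu),\qquad E=2\omega^2/\pi ,
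\end{equation}
the vacuum case being $E=0$. Write $k=(k_1,k_2,k_3)$ with $k_3=0$, and define
\begin{gather}
s(\theta)=\big|e^{i\theta_1}+e^{i\theta_2}+e^{i\theta_3}\big|,\qquad \ell_\nu=\ln(1+2/\nu),\nonumber\\
P_\nu=\sum_{i\ne j}e^{i(k_i\ell_\nu+k_j\ell_{\nu+2})},\qquad Q_\nu=s(\ell_\nu k)^2-3 .
\end{gather}
On a mode, the sums $\Psi_4^+,\Psi_0^+,\Psi_0^-,\Psi_4^-$ produce the factors $P_\nu,Q_\nu,Q_{\nu-2},\overline{P_{\nu-4}}$, respectively. We remove the phases by setting $\psi(\nu_n)=\psi_n\exp(-i\sum_{j<n}\arg P_{\nu_j})$. Equation~(\ref{constraint}) then becomes, with no approximation,
\begin{equation}\label{jacobi}
(J\psi)_n\equiv-a_n\psi_{n+1}+b_n\psi_n-a_{n-1}\psi_{n-1}=E\psi_n ,
\end{equation}
where $a_{-1}=0$ and, at $\nu=\nu_n$,
\begin{equation}
a_n=(\nu+2)\sqrt{\nu(\nu+4)}\,|P_\nu|,\qquad b_n=\nu\big[(\nu+2)Q_\nu+(\nu-2)_+Q_{\nu-2}\big].
\end{equation}
Data on two consecutive slices, $Y_n=(\psi_n,\psi_{n+1})$, evolve by $Y_n=\cM(n,m)Y_m$, with
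\begin{equation}
\cM(n,m)=M_n\cdots M_{m+1},\qquad
M_n=\begin{pmatrix}0&1\\-a_{n-1}/a_n&(b_n-E)/a_n\end{pmatrix}.
\end{equation}
Each $P_\nu$ is analytic in $k$ and equals $6$ at $k=0$, so these matrices exist for almost every $k$. They describe the solutions themselves. Their growth is thus shared by every scheme, explicit or implicit, that solves Eq.~(\ref{constraint}) from data on two slices.

The \emph{regular solution} $y_n(E)$ is the one that has $y_0=1$ and also satisfies Eq.~(\ref{jacobi}) at $n=0$. If the anisotropies carry the measure $d\lambda_1d\lambda_2/\lambda_1\lambda_2$, the Hilbert space is a direct integral of the modes. In each mode a physical state is $\psi(T)=\exp(iT\sqrt{\pi J/2})\,\psi$, with $\psi$ in the positive spectral subspace of $J$ and squared norm $\sum_n|\psi_n|^2$. In terms of the spectral measure $\rho$ of $J$ at the site $n=0$,
\begin{equation}\label{expansion}
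\psi_n(T)=\int e^{i\omega T}f(E)\,y_n(E)\,d\rho(E),\qquad \|\psi\|^2=\int|f|^2d\rho .
\end{equation}

\section{Stability analysis}

\subsection{Local growth and main results}
Let $\nu$ and $k$ be large, with $\theta=2k/\nu$ and $E$ fixed. Then $|P_\nu|\to2s(\theta)$ and $Q_\nu\to s(\theta)^2-3$. The frozen equation has solutions $\zeta^n$ with $\zeta+\zeta^{-1}=(s^2-3)/s$. Since $s\le3$, the local growth rate per step is
\begin{equation}
g(\theta)=\begin{cases}\arccosh\dfrac{3-s(\theta)^2}{2s(\theta)},&s(\theta)<1,\\[2mm]0,&s(\theta)\ge1.\end{cases}
\end{equation}
The region $s<1$ is the forbidden region of the effective theory~\cite{LB}, the $\theta_i-\theta_j$ being differences of holonomy angles. It is read off from the identity
\begin{equation}\label{product}
s(\theta)^2-1=8\cos\frac{\theta_1-\theta_2}{2}\cos\frac{\theta_2-\theta_3}{2}\cos\frac{\theta_3-\theta_1}{2}.
\end{equation}
Summing the local rates, as in the discrete WKB method~\cite{Geronimo}, suggests the exponents
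\begin{equation}\label{Gamma}
\Gamma(k;\nu)=\frac14\int_0^\nu g(2k/\nu')\,d\nu',\qquad
\Gamma(k)=\Gamma(k;\infty)=\frac12\int_0^\infty g(tk)\,\frac{dt}{t^2}.
\end{equation}
We shall see that they are finite. They scale as $\Gamma(rk;r\nu)=r\Gamma(k;\nu)$. By Eq.~(\ref{product}), $g(2k/\nu)$ vanishes for $\nu$ larger than
\begin{equation}
x_*(k)=\frac2\pi\max_{i,j}|k_i-k_j| .
\end{equation}
If two of the $k_i$ coincide (an \emph{axisymmetric} mode), the product in Eq.~(\ref{product}) is non-negative and $\Gamma(k)=0$. Otherwise exactly one factor changes sign at $\nu=x_*$, and $\Gamma(k)>0$.

Two effects could spoil Eq.~(\ref{Gamma}). A stable range of volumes lying between two unstable ones can convert the growing solution into the decaying one. Also, at small volume the coefficients vary rapidly and $a_n$ can be arbitrarily small. We shall show that both effects are rare.

Call $k$ \emph{generic} if $k_1/k_2$ is irrational. We fix such a $k$ and study the wave vector $rk$ as $r\to\infty$. The upper density of a set $\mathcal R$ of values of $r$ is $\limsup_{R\to\infty}|\mathcal R\cap(0,R)|/R$.

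\begin{theorem}\label{thm1}
Fix $\epsilon$, a generic $k$, and any $E\ge0$. As $r\to\infty$ outside a set of density zero,
\begin{equation}\label{law1}
\ln\|\cM(n,m)\|=\Gamma(rk;\nu_n)-\Gamma(rk;\nu_m)+o(r)+O\big(\ln(2+\nu_n)\big),
\end{equation}
uniformly in $0\le m\le n$, and
\begin{equation}\label{law2}
\ln\sup_n\|\cM(n,0)\|=r\Gamma(k)+o(r).
\end{equation}
The same holds, with $\Gamma=0$, for axisymmetric $k\ne0$.
\end{theorem}

The range $\nu\le x_*r$ belongs to the Planck regime, since the holonomy angles there are not small. We measure how long a physical state can stay in it by
\begin{equation}\label{dwell}
\tau_\kappa=\sup_\psi\int_{-\infty}^{\infty}\sum_{\nu_n\le x_*r}|\psi_n(T)|^2\,dT .
\end{equation}
The supremum runs over unit states with spectral support in $0<E<\kappa r^2$. Small $\kappa$ means that the scalar momentum is small compared with the anisotropy.

\begin{theorem}\label{thm2}
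Fix $\epsilon$, a generic $k$, and $\eta>0$. For every sufficiently small $\kappa>0$ there is a set of upper density at most $\eta$ such that the following hold for all large $r$ outside it. The operator $J$ is essentially self-adjoint on finite sequences, and $\rho$ is absolutely continuous with positive density $\rho'$ on $(0,\kappa r^2)$. Moreover:
\begin{itemize}
\item[(i)] for all $E\in(0,\kappa r^2)$ outside a set of measure $O(1/r)$,
\[
\Big|\ln\sup_n|y_n(E)|-r\Gamma(k)\Big|\le\eta r,\qquad \big|\ln\rho'(E)+2r\Gamma(k)\big|\le\eta r;
\]
\item[(ii)] $\big|\ln\tau_\kappa-2r\Gamma(k)\big|\le\eta r$.
\end{itemize}
\end{theorem}

We treat separately the volumes that are small compared with $r$, of order $r$, and large compared with $r$. Constants denoted by $C$ depend only on $k$ and $\epsilon$. Constants $c>0$, and those implied by $O(\cdot)$, may also depend on auxiliary parameters that are fixed before $r\to\infty$.

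\subsection{Small volumes}
We use the Tur\'an--Nazarov inequality~\cite{Nazarov}. Let $p(t)=\sum_{j=1}^Lc_je^{i\mu_jt}$ with real $\mu_j$, let $I$ be an interval, and let $F\subset I$ have positive measure. Then, with an absolute constant $C_0$,
\[
\sup_I|p|\le\big(C_0|I|/|F|\big)^{L-1}\sup_F|p| .
\]
The function $t\mapsto P_\nu(tk)$ has at most six terms and equals $6$ at $t=0$. Hence the set of $t\in[0,R]$ on which $|P_\nu|\le u$ has measure at most $CRu^{1/5}$, and
\begin{equation}\label{logmean}
\int_0^R\ln^+\frac1{|P_\nu(tk)|}\,dt\le CR
\end{equation}
for all $\nu$ and $R$. The same argument applies to $s(tk)$. Since $g\le\ln^+(3/s)$, it gives $\int_0^Rg(tk)\,dt\le CR$. Summing over dyadic intervals of $t$, we obtain
\begin{equation}\label{Gammasmall}
\Gamma(k;x)=\frac12\int_{2/x}^\infty g(tk)\frac{dt}{t^2}\le Cx .
\end{equation}
In particular $\Gamma(k)=\Gamma(k;x_*)$ is finite.

\begin{lemma}\label{lem1}
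Let $0<\delta<1$. For all large $r$ outside a set of upper density at most $C\sqrt\delta$, and all $E\ge0$, we have $a_n>0$ and
\[
\ln\|\cM(n,m)^{\pm1}\|\le C\big(\sqrt\delta\,r+\sqrt E\big)\qquad\text{whenever }\nu_m\le\nu_n\le2\delta r .
\]
The same bound holds for $\ln|Y_0|$ in the case of the regular solution.
\end{lemma}

\begin{proof}
We have $|b_n|\le C\nu_n^2$, and $a_n$ is comparable to $\nu_n^2|P_{\nu_n}|$. Thus
\[
\|M_n^{\pm1}\|\le C\,(1+E/\nu_n^2)\max\big(1,|P_{\nu_n}|^{-1},|P_{\nu_{n-1}}|^{-1}\big),
\]
and $Y_0=(1,(b_0-E)/a_0)$ obeys the corresponding bound. Comparison with an integral gives $\sum_n\ln(1+E/\nu_n^2)\le C\sqrt E$. It remains to control $Z=\sum_{\nu_n\le2\delta r}\ln^+(1/|P_{\nu_n}|)$. By Eq.~(\ref{logmean}), the mean of $Z$ over $r\in[R,2R]$ is at most $C\delta R$ for large $R$. By Markov's inequality, $Z\le\sqrt\delta\,r$ except on a fraction $C\sqrt\delta$ of this interval.
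\end{proof}

\subsection{Volumes comparable with the wave number}
Put $x=\nu/r$ and $s=s(2k/x)$. The values $s=0$ and $s=3$ would force $k_1/k_2$ to be rational, and so would the simultaneous vanishing of two factors in Eq.~(\ref{product}). For generic $k$ we therefore have $0<s<3$, and all zeros of $s-1$ are simple. The interval $(0,x_*)$ splits into alternating open intervals, which accumulate only at $0$: \emph{barriers}, where $s<1$, and \emph{wells}, where $s>1$. The last barrier ends at $x_*$.

On any compact subinterval of $x>0$, the quantities $a_n/r^2$ and $b_n/r^2$ are values of smooth functions of $(x_n,1/r)$, where $x_n=\nu_n/r$. At $1/r=0$ these functions are
\begin{equation}
\alpha(x)=2x^2s>0,\qquad\beta(x)=2x^2(s^2-3).
\end{equation}
For an interval of sites $\Lambda=[n',n'']$, let $J_\Lambda$ be the corresponding block of $J$, and set
\begin{equation}
D_\Lambda(E)=\det(J_\Lambda-E)\Big/\prod_{n\in\Lambda}a_n .
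\end{equation}
Expanding the determinant along its last row shows that $D_\Lambda=d_{n''+1}$, where $d$ solves the recurrence with $d_{n'-1}=0$ and $d_{n'}=1$. We also write
\[
g_z(x)=\arccosh\max\Big(1,\frac{|\beta(x)-z|}{2\alpha(x)}\Big),
\]
so that $g_0(x)=g(2k/x)$. The next lemma rests on a quantitative form of the known eigenvalue distribution of slowly varying Jacobi matrices~\cite{KMS,KVA}.

\begin{lemma}\label{lem2}
Let the $x_n$ with $n\in\Lambda$ lie in a fixed compact subinterval of $x>0$, and let $z=E/r^2\in[0,1]$. Then, uniformly in $\Lambda$ and $z$,
\[
\ln|D_\Lambda(E)|\le\sum_{n\in\Lambda}g_z(x_n)+O(r^{3/4}\ln r).
\]
Equality holds, with the same order of error, if $\dist(E,\spec J_\Lambda)\ge r^{-3}$.
\end{lemma}

\begin{proof}
Cut $\Lambda$ into $O(r^{1/2})$ blocks of length at most $r^{1/2}$. Deleting the couplings between blocks changes $r^{-2}J_\Lambda$ by a matrix of rank $O(r^{1/2})$. Replacing the entries of each block by the values of $\alpha,\beta$ at one of its points changes it by a matrix of norm $O(r^{-1/2})$.

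A constant block of length $L$ has eigenvalues $\beta-2\alpha\cos[\pi j/(L+1)]$, $j=1,\dots,L$. The number of these below $t$ is $LF_x(t)+O(1)$, where $F_x$ is the distribution function of $\beta(x)-2\alpha(x)\cos\vartheta$ for $\vartheta$ uniform on $[0,\pi]$. The function $F_x(t)$ is H\"older continuous of exponent $1/2$ in both variables. By the min-max principle, the number of eigenvalues of $r^{-2}J_\Lambda$ below $t$ is therefore
\[
\sum_{n\in\Lambda}F_{x_n}(t)+O(r^{3/4}),
\]
uniformly in $t$.

Now take $f(t)=\ln\max(|t-z|,r^{-5})$, whose total variation on the relevant bounded interval is $O(\ln r)$. Integration by parts gives
\[
\operatorname{tr}f(r^{-2}J_\Lambda)=\sum_{n\in\Lambda}\int f\,dF_{x_n}+O(r^{3/4}\ln r).
\]
Jensen's formula gives $\int\ln|t-z|\,dF_x(t)=\ln\alpha(x)+g_z(x)$. By H\"older continuity, replacing $\ln|t-z|$ by $f$ changes this integral by $O(r^{-5/2})$. The trace is an upper bound for $\ln|\det(r^{-2}J_\Lambda-z)|$, and equals it under the stated condition on the distance. Subtracting $\sum\ln(a_n/r^2)=\sum\ln\alpha(x_n)+O(1)$ completes the proof.
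\end{proof}

We next show that the condition on the distance rarely fails, because the levels of the wells move steadily with $r$. Fix $x'<x''$, each in a barrier. Take $\sigma\in(0,1)$ so small that $[x'/(1+\sigma),x']$ and $[x''/(1+\sigma),x'']$ each lie in a barrier. For $r\in[R,(1+\sigma)R]$ we use the fixed block
\begin{equation}\label{block}
\Lambda=[n',n'']=\{n:\ x'R\le\nu_n\le x''R\}.
\end{equation}

\begin{lemma}\label{lem3}
There are $\kappa_0,c_0>0$ such that, for large $R$, every eigenvalue $\mu(r)$ of $J_\Lambda$ satisfies $d\mu/dr\ge c_0R$ whenever $|\mu|\le\kappa_0R^2$.

Consequently, let $E(r)$ be a Lipschitz function with $|E|\le\kappa_0R^2/2$ and $|dE/dr|\le c_0R/2$. Then $\dist(E(r),\spec J_\Lambda)\ge1/R$ for all $r\in[R,(1+\sigma)R]$ outside a set of measure $O(1/R)$.
\end{lemma}

\begin{proof}
We argue by contradiction, using semiclassical measures~\cite{Zworski}. The eigenvalues are simple, and hence smooth in $r$. If the first claim fails, there is a sequence $R\to\infty$ with eigenvalues such that $\mu/r^2\to0$ and $\limsup r^{-1}d\mu/dr\le0$. Let $u$ be the real unit eigenvectors, extended by zero. Along a subsequence, $\sum_nu_n^2\delta_{x_n}$ converges weakly to a probability measure $\mathfrak m$. With $A_n=a_n/r^2$ and $B_n=(b_n-\mu)/r^2$, the eigenvalue equation reads
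\begin{equation}\label{eig}
A_nu_{n+1}+A_{n-1}u_{n-1}=B_nu_n,\qquad n\in\Lambda .
\end{equation}

Multiply by $f(x_n)u_n/2\alpha(x_n)$, with $f$ continuous, and sum. This yields
\begin{equation}\label{offdiag}
\sum_nf(x_n)u_nu_{n+1}\to\int f\chi\,d\mathfrak m,\qquad\chi=\frac{\beta}{2\alpha}.
\end{equation}
Since $2|u_nu_{n+1}|\le u_n^2+u_{n+1}^2$, we have $|\chi|\le1$ on the support of $\mathfrak m$. Thus $\mathfrak m$ is carried by the closures of the finitely many wells between $x'$ and $x''$, away from the ends of $\Lambda$.

Next put $I_n=A_n^2(u_n^2+u_{n+1}^2)-A_nB_nu_nu_{n+1}$. By Eq.~(\ref{eig}), the numbers $A_nu_{n+1}-B_nu_n/2$ and $A_{n-1}u_{n-1}-B_nu_n/2$ have the same square. This gives the exact identity
\[
I_n-I_{n-1}=(A_n^2-A_{n-1}^2)\,u_n^2-A_{n-1}(B_n-B_{n-1})\,u_{n-1}u_n .
\]
Multiply it by $rf(x_n)/4$, with $f$ smooth and supported away from the ends, and sum by parts. Using Eq.~(\ref{offdiag}), we obtain in the sense of distributions
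\begin{equation}\label{transport}
2(W\mathfrak m)'=W'\mathfrak m,\qquad W=\alpha^2(1-\chi^2)=x^4(s^2-1)(9-s^2).
\end{equation}
In the $j$-th well $W>0$, and the solution is $d\mathfrak m=m_j\,dx/\sqrt W$ with a constant $m_j\ge0$. The left side of Eq.~(\ref{transport}) is then an integrable function. As $W'\ne0$ at the ends of the wells, $\mathfrak m$ has no atoms there. Hence some $m_j$ is positive.

Finally, $r^{-1}\partial_ra_n\to2\alpha-x\alpha'$ and $r^{-1}\partial_rb_n\to2\beta-x\beta'$ uniformly. The Hellmann--Feynman formula, Eq.~(\ref{offdiag}) and $\beta=2\alpha\chi$ give
\begin{align*}
\frac1r\frac{d\mu}{dr}&\to\int\big[2\beta-x\beta'-2\chi(2\alpha-x\alpha')\big]\,d\mathfrak m
=-2\sum_jm_j\int_{\text{well }j}\frac{x\chi'\,dx}{\sqrt{1-\chi^2}}\\
&=2\sum_jm_j\int_{\text{well }j}\arccos(-\chi)\,dx>0 .
\end{align*}
The integration by parts has no boundary terms, because $\chi=-1$ at both ends of a well. This contradiction proves the first claim.

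For the second, note that $\mu-E$ increases at a rate of at least $c_0R/2$ whenever $|\mu-E|\le1$. The set where $|\mu-E|<1/R$ is therefore a single interval, of length at most $4/(c_0R^2)$. There are $O(R)$ eigenvalues.
\end{proof}

\subsection{Large volumes}
Introduce the variables
\begin{equation}
\phi_n=\sqrt{\nu_n}\,\psi_n,\qquad w_n=\hat a_n(\phi_{n+1}-\phi_n),\qquad U_n^2=r^2|\phi_n|^2+|w_n|^2,
\end{equation}
where $\hat a_n=(\nu_n+2)|P_{\nu_n}|$.

\begin{lemma}\label{lem4}
There is $X_0>\max(1,x_*)$ with the following property. Let $X\ge X_0$, let $r$ be large, and let $0\le E\le r^2$. For $\nu_m,\nu_n\ge Xr$ we have $a_n>0$, and every non-zero solution satisfies
\[
|\ln(U_n/U_m)|\le C+Cr/X,\qquad C^{-1}\nu_n^{-3/2}U_n\le|Y_n|\le CU_n .
\]
\end{lemma}

\begin{proof}
Equation~(\ref{jacobi}) is equivalent to $w_n-w_{n-1}=-V_n\phi_n$, where, at $\nu=\nu_n$,
\[
V_n=(\nu+2)(|P_\nu|-Q_\nu)+(\nu-2)(|P_{\nu-4}|-Q_{\nu-2})+E/\nu .
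\]
Let $K^2=\sum_j(k_j-\bar k)^2>0$, with $\bar k$ the mean of the $k_j$. Taylor expansion in $r/\nu$ gives
\[
|P_\nu|=6-\frac{4K^2r^2}{\nu^2}+O\Big(\frac{r^3}{\nu^3}\Big),\qquad
Q_\nu=6-\frac{12K^2r^2}{\nu^2}+O\Big(\frac{r^3}{\nu^3}\Big),
\]
with constants independent of $X$. In particular $\hat a_n$ is comparable to $\nu_n$, which proves the bounds on $|Y_n|$.

Set $\Omega^2=6(16K^2r^2+E)$, so that $\Omega$ is comparable to $r$. Both $\Omega/\hat a_n$ and $V_{n+1}/\Omega$ equal $\Omega/(6\nu_n)+O(r^2/\nu_n^2)$. One step therefore acts on $(\Omega\phi_n,w_n)$ as a rotation through the angle $\Omega/(6\nu_n)$, plus a matrix of norm at most $Cr^2/\nu_n^2$. These norms are less than $1/2$ if $X_0$ is large, and their sum is at most $Cr/X$.
\end{proof}

\subsection{The growth law}
We now prove Theorem~\ref{thm1}. Given a small $\eta>0$, choose
\begin{itemize}
\item $x'\le\eta^2$ in a barrier;
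\item $x''$ in the last barrier, and $\sigma$ as required for Eq.~(\ref{block}), such that $\Gamma(k)-\Gamma(k;x''/(1+\sigma))\le\eta$;
\item $X\ge\max(X_0,1/\eta)$;
\item $\kappa\le\eta^2$ so small that $\int_{x'/2}^{X+1}|g_z-g_0|\,dx\le\eta$ for $0\le z\le\kappa$.
\end{itemize}
Let $N$ be the first site with $\nu_N\ge Xr$. We take $0\le E\le\kappa r^2$, and $r$ large and outside the exceptional set of Lemma~\ref{lem1} for $\delta=x'$. That set has upper density at most $C\eta$.

In the range $x'\le x\le X+1$, the entries of $\cM(n,m)$ are determinants $D$ of sub-blocks multiplied by bounded factors. Also $\det\cM(n,m)=a_m/a_n$ is bounded above and below. Lemma~\ref{lem2} therefore bounds both $\cM(n,m)$ and its inverse in this range. Combining this with Lemma~\ref{lem1}, and replacing Riemann sums by integrals, we find
\begin{equation}\label{upper}
\ln\|\cM(n,m)^{\pm1}\|\le\Gamma(rk;\nu_n)-\Gamma(rk;\nu_m)+C\eta r,\qquad m\le n\le N .
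\end{equation}
By Lemma~\ref{lem4}, this extends to all $m\le n$ at the cost of a term $\frac32\ln^+\nu_n$. That term is not needed for $\cM(n,m)$ itself when $m\le N$. This proves the upper bounds in Eqs.~(\ref{law1}) and (\ref{law2}).

For the block in Eq.~(\ref{block}), Lemma~\ref{lem2} and Eq.~(\ref{Gammasmall}) give
\begin{equation}\label{lower}
\ln|D_\Lambda(E)|\ge r\Gamma(k)-C\eta r\qquad\text{if }\dist(E,\spec J_\Lambda)\ge r^{-3}.
\end{equation}
Cover the large values of $r$ by intervals $[R,(1+\sigma)R]$, with $R$ running through a geometric progression. For fixed $E$, Lemma~\ref{lem3} shows that the condition in Eq.~(\ref{lower}) fails only on a set of finite total measure, which we discard.

Now $D_\Lambda$ is an entry of $\cM(n'',n'-1)=\cM(n'',0)\,\cM(n'-1,0)^{-1}$. Lemma~\ref{lem1} and Eq.~(\ref{lower}) then give
\[
\ln\|\cM(n'',0)\|\ge r\Gamma(k)-C\eta r ,
\]
which is the lower bound in Eq.~(\ref{law2}). For $n\le n''$ write $\cM(n'',0)=\cM(n'',n)\cM(n,0)$, and for $n>n''$ write $\cM(n'',0)=\cM(n,n'')^{-1}\cM(n,0)$. The upper bounds on the first factors give
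\[
\ln\|\cM(n,0)\|\ge\Gamma(rk;\nu_n)-C\eta r-\tfrac32\ln^+\nu_n .
\]
The lower bound for general $m$ follows from $\|\cM(n,0)\|\le\|\cM(n,m)\|\,\|\cM(m,0)\|$.

Thus, for every $\eta$, the set of $r$ on which the error exceeds $C\eta r$, apart from the logarithmic term, has upper density at most $C\eta$. These sets increase as $\eta$ decreases, so each has density zero. The usual diagonal argument then provides one set of density zero outside which the error is $o(r)$.

For axisymmetric $k$ we have $s\ge1$, so Lemmas~\ref{lem1}, \ref{lem2} and \ref{lem4} still apply. The upper bounds on $\cM$ and $\cM^{-1}$ hold with $\Gamma=0$, and together they give the claim. This completes the proof of Theorem~\ref{thm1}.

\subsection{The physical inner product}
We keep the same parameters and prove Theorem~\ref{thm2} with $C\eta$ in place of $\eta$, which suffices. From now on $Y_n$ and $U_n$ refer to the regular solution.

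Let $\tilde y$ be the solution of the recurrence for $n\ge1$ with $\tilde y_0=0$ and $a_0\tilde y_1=1$. The Wronskian of $y$ and $\tilde y$ is constant:
\begin{equation}\label{wronskian}
\phi_n\tilde w_n-\tilde\phi_nw_n=a_n(y_n\tilde y_{n+1}-\tilde y_ny_{n+1})=1 .
\end{equation}
At $E=0$, Lemma~\ref{lem4} shows that $w_n$ and $\tilde w_n$ are bounded in $n$. Hence $\phi_n^2+\tilde\phi_n^2$ is bounded below, and $\sum_n(y_n^2+\tilde y_n^2)=\sum_n(\phi_n^2+\tilde\phi_n^2)/\nu_n$ diverges. By Weyl's alternative~\cite{Teschl}, $J$ is in the limit-point case and is essentially self-adjoint.

We obtain $\rho$ from a version of Carmona's formula~\cite{Carmona,dRMS}. Truncate the recurrence at the site $n$ with the boundary condition $w_n=ir\phi_n$. The Green function at the site $0$ is then $(\tilde w_n-ir\tilde\phi_n)/(w_n-ir\phi_n)$. It lies in the $n$-th Weyl disc, so it converges to the Weyl function of $J$ in the upper half-plane. By Eq.~(\ref{wronskian}), its imaginary part on the real axis is $r/U_n^2$. Thus $r\,dE/(\pi U_n^2)$ converges vaguely to $d\rho$. By Lemma~\ref{lem4}, $\rho$ is absolutely continuous on $(0,\kappa r^2)$, and almost everywhere there
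\begin{equation}\label{density}
\big|\ln\rho'(E)+2\ln|Y_N(E)|\big|\le C\eta r .
\end{equation}

We need one more identity. Let $v$ solve the recurrence on $\Lambda$, with $v_{n''+1}=0$. Its Wronskian with the solution $d$ that defines $D_\Lambda$ is the same at both ends, so
\begin{equation}\label{ends}
a_{n'-1}\,v_{n'-1}=a_{n''}\,v_{n''}\,D_\Lambda(E).
\end{equation}

\emph{Proof of (i).} The upper bounds already proved give $\ln|Y_n|\le r\Gamma(k)+C\eta r$ for all $n$. The matrices $J_\Lambda$ and $J_{[0,n'']}$ have $O(r)$ eigenvalues. Outside a set of energies of measure $O(1/r)$, the point $E$ is thus at distance at least $r^{-2}$ from both spectra.

For such $E$, take $v=(J_{[0,n'']}-E)^{-1}\delta_0$, so that $\|v\|\le r^2$. Since $(J_{[0,n'']}-E)y=a_{n''}y_{n''+1}\delta_{n''}$ and the resolvent is symmetric, $v_{n''}=1/(a_{n''}y_{n''+1})$. Equations~(\ref{ends}) and (\ref{lower}) give
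\[
|y_{n''+1}|=\frac{|D_\Lambda(E)|}{a_{n'-1}|v_{n'-1}|}\ge e^{r\Gamma(k)-C\eta r}.
\]
Equation~(\ref{upper}), applied to $\cM(N,n'')^{-1}$, carries this lower bound over to $|Y_N|$. Together with Eq.~(\ref{density}), this proves (i).

\emph{Proof of (ii).} Apply Plancherel's theorem in $T$ to Eq.~(\ref{expansion}), as in Kato's theory of smooth operators~\cite{Kato}. Since $dE/d\omega=\sqrt{8E/\pi}$, we find
\begin{equation}\label{kato}
\tau_\kappa=2\pi\esssup_{0<E<\kappa r^2}\ \sqrt{8E/\pi}\;\rho'(E)\sum_{\nu_n\le x_*r}y_n(E)^2 .
\end{equation}
Equation~(\ref{upper}) gives $|y_n|\le e^{r\Gamma(k)+C\eta r}|Y_N|$ for $n\le N$. With Eq.~(\ref{density}), this yields $\ln\tau_\kappa\le2r\Gamma(k)+C\eta r$.

For the lower bound we construct an energy at which the regular solution decays through all the barriers in $\Lambda$. Choose $x_0<x'$ in a barrier, to be fixed below. Decrease $\sigma$ until $[x_0/(1+\sigma)^2,x_0]$ lies in that barrier; this does not affect $\kappa_0$ or $c_0$. Let $n_0$ be the last site with $\nu_{n_0}\le x_0R$, and let $E_{\rm in}(r)$ be the largest eigenvalue of $J_{[0,n_0]}$.

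The entries $a_n,b_n$ are at most $C\nu_n^2$ in size. Because $\ell_\nu\le2/\nu$, their Lipschitz constants in $r$ are at most $C\nu_n$. Hence
\[
|E_{\rm in}|\le Cx_0^2R^2,\qquad|dE_{\rm in}/dr|\le Cx_0R .
\]
We fix $x_0$ so small that these bounds are below $\min(\kappa,\kappa_0)R^2/2$ and $c_0R/2$, respectively. By Lemma~\ref{lem3}, after discarding a further set of $r$ of finite total measure,
\begin{equation}\label{detuned}
\dist(E_{\rm in},\spec J_\Lambda)\ge1/R .
\end{equation}

The quantity $\beta+2\alpha=2x^2(s-1)(s+3)$ is positive in wells and negative in barriers. There is a well below $x_0/(1+\sigma)^2$. A trial vector of alternating signs on $\lfloor r^{1/2}\rfloor$ sites around a fixed point of this well shows that $E_{\rm in}\ge cR^2$. On the last $cR$ sites of $[0,n_0]$, which lie in a barrier, we then have
\[
E_{\rm in}-b_n\ge(1+c)(a_n+a_{n-1}).
\]
The unit eigenvector $u$, extended by zero, therefore obeys $|u_n|\le(1+c)^{-1}\max(|u_{n-1}|,|u_{n+1}|)$ on these sites. Iterating this inequality shows that $|u_{n_0}|$ is exponentially small in $R$, and so is
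\[
\|(J_{[0,n'']}-E_{\rm in})u\|=a_{n_0}|u_{n_0}| .
\]
Consequently $J_{[0,n'']}$ has an eigenvalue $E_*$ exponentially close to $E_{\rm in}$. It lies in $(1,\kappa r^2)$, and by Eq.~(\ref{detuned}) it satisfies the condition in Eq.~(\ref{lower}).

At $E_*$ we have $y_{n''+1}=0$, so Eq.~(\ref{ends}) applies to $v=y$. Using Eq.~(\ref{lower}), and then Eq.~(\ref{upper}) for $\cM(N,n'')$, we obtain
\[
|y_{n'-1}(E_*)|\ge e^{r\Gamma(k)-C\eta r}\,|Y_N(E_*)| .
\]
The ratio $|y_{n'-1}|/|Y_N|$ is continuous in $E$, so half of this bound holds on an interval around $E_*$. Equations~(\ref{density}) and (\ref{kato}) now give $\ln\tau_\kappa\ge2r\Gamma(k)-C\eta r$. This completes the proof of Theorem~\ref{thm2}.

\section{Conclusions}
We have found the exact exponential rate at which solutions of the Bianchi~I constraint grow with the volume. The analysis of Ref.~\cite{NS} concerned local growth along $\lambda_1$ in one explicit scheme. Theorem~\ref{thm1} concerns the exact evolution between any two slices, in any superselection sector, and so no implicit scheme can avoid the growth. It also locates the instability. A given mode stops growing exponentially once $\nu$ exceeds $(2/\pi)\max|k_i-k_j|$, but at every large volume there are modes that are still growing.

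Discarding exceptional modes does not restore stability. Integrating Theorem~\ref{thm1} over directions shows that, for each $\eta>0$, the wave vectors with
\[
\Big|\ln\sup_n\|\cM(n,0)\|-\Gamma(k)\Big|>\eta|k|
\]
have density zero in the plane. Suppose that we retain a set of modes of positive upper density. A bound on the $L^2$ norms of all slices by the initial data, weighted by $h(k)$, requires $\sup_n\|\cM(n,0)\|\le{\rm const}\cdot h(k)$ almost everywhere on that set. Since $\Gamma>0$ in almost every direction, this fails for every weight $h=e^{o(|k|)}$. That includes all Sobolev norms and all non-analytic Gevrey norms in $\ln\lambda_i$. Conversely, the analytic weight $e^{\Gamma(k)+\eta|k|}$ suffices once a set of density zero is removed.

Theorem~\ref{thm2} describes what the physical inner product does with the growing solutions. It keeps them, since they are the generalised eigenfunctions from which physical states are built. At most energies it compensates for their growth, by weighting the squared amplitude on the lowest slice with $1/\rho'$, whose exponent is $2\Gamma$. At resonant energies the same barriers trap the state instead, for a time with exponent $2\Gamma$. Superposing such modes gives normalisable states with this lifetime. They are the quantum counterparts of the oscillating Planckian solutions of Ref.~\cite{LB}.

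These results have three limitations. First, Theorem~\ref{thm1} omits a set of wave numbers of density zero, as well as the countably many rational directions that are not axisymmetric. Second, in vacuum it gives the growth of general data on two slices; for the regular solution we have proved the same rate at most positive energies, but not at $E=0$ exactly. Third, Theorem~\ref{thm2} is a statement about individual modes, and it describes the full physical Hilbert space when the anisotropies carry the Lebesgue measure. We make no claim about lifetimes for the discrete inner product in $\lambda_1,\lambda_2$. The growth law for the modes does not depend on this choice.

\end{document}
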